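\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\frq}{{\mathfrak q}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CD}{{\sf CD}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp comparison estimates with critical Ricci lower bounds]{Sharp comparison estimates on nonsmooth spaces with critically integrable Ricci lower bounds}
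\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bishop-Gromov, Myers and Cheng comparison theorems on essentially non-branching $\CD(k,N)$ spaces, with errors that are linear in the deficit of the variable bound $k$ from a constant. The deficit is measured in the Lorentz space $L^{N/2,1}$, or in $L^1$ if $N\le2$. Neither the linear rate nor the Lorentz exponents can be improved. This strengthens the three main theorems of Caputo, Nobili and Rossi, and removes their assumption on the measure of small balls. For deficits in $L^p$ we also compute the best first-order constant in the diameter estimate, and show that it is already optimal among smooth metrics on spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The comparison theorems for Ricci curvature survive, up to an error, if the bound ${\rm Ric}\ge K$ on a $d$-manifold is violated by an amount that is small in $L^p$ for some $p>d/2$. After the work of Gallot \cite{Gal88}, this was shown for the volume of balls by Petersen and Wei \cite{PW97}, for Dirichlet eigenvalues by Petersen and Sprouse \cite{PS98}, and for the diameter in \cite{PS98} and by Aubry \cite{Aub07}. Refinements for large balls are in \cite{CW}. Recent weighted, Finsler and Lorentzian versions are in \cite{YZ26,CL26,BS26}. Kato-type conditions, which are formulated through the heat kernel, lead to a parallel theory \cite{Car19,CR,Ros,BRRT26}.

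On metric measure spaces, Ketterer \cite{Ket17} extended the curvature-dimension condition of Lott, Sturm and Villani \cite{LV09,Stu06} to variable lower bounds, and he studied integral bounds in \cite{Ket21}. Caputo, Nobili and Rossi \cite{CNR} then proved a localization theorem for variable bounds, and used it to carry the three comparison results above to this setting.

In the estimates of \cite{PW97,PS98,Aub07,CW,CNR} the error is a fractional power of the $L^p$ norm of the deficit, and the constants degenerate as $p$ approaches half the dimension. We determine here the correct power and the correct borderline integrability.

\medskip
\noindent\textbf{Setting and main results}. Throughout, $N\in(1,\infty)$, and $(\X,\sfd,\mm)$ is an essentially non-branching $\CD(k,N)$ space, not reduced to a point, with ${\rm supp}\,\mm=\X$. The function $k\colon\X\to\R$ is admissible, that is, lower semicontinuous and locally bounded below. Given $K\in\R$, we write
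\[
 w\coloneqq(K-k)^+,\qquad q\coloneqq\max\{N/2,1\}.
\]
For a Borel set $E\subset\X$, the \emph{integral deficit} of \cite{CNR} and the \emph{critical deficit} are
\[
 \rho^k_p(E,K)\coloneqq\int_Ew^p\,\d\mm,\qquad
 \rho^k_*(E,K)\coloneqq\left(\int_0^\infty\mm(E\cap\{w>\lambda\})^{\frac1q}\,\d\lambda\right)^q.
\]
Thus $(\rho^k_*)^{1/q}$ is the norm of $w$ in the Lorentz space $L^{q,1}(E)$, which is $L^1(E)$ when $N\le2$. If $0<\mm(E)<\infty$, the averaged deficits are
\[
 \eps_p(E)\coloneqq\left(\frac{\rho^k_p(E,K)}{\mm(E)}\right)^{\frac1p},\qquad
 \eps_*(E)\coloneqq\left(\frac{\rho^k_*(E,K)}{\mm(E)}\right)^{\frac1q}.
\]
An estimate in terms of $\eps_*$ contains one in terms of each $\eps_p$, because (see \eqref{eq:norms})
\begin{equation}\label{eq:star-p}
 \eps_*(E)\le\frac p{p-q}\,\eps_p(E),\qquad\forall\,p>q.
\end{equation}

We denote by $D_{K,N}\coloneqq\pi\sqrt{(N-1)/K^+}\in(0,\infty]$ the diameter of the model space and by $v_{K,N}$ its volume function, which is constant beyond $D_{K,N}$ (see \eqref{eq:model}). A Borel set $T$ is star-shaped at $x$ if each of its points is joined to $x$ by a geodesic contained in $T$. The first result is the volume comparison.

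\begin{theorem}\label{thm:BG}
For every $N\in(1,\infty)$ there is $C_N>0$ with the following property. Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space, let $K\in\R$, and let $T$ be star-shaped at a point $x\in\X$. For $0<r\le R<\infty$, set $T_r\coloneqq T\cap B_r(x)$ and $\bar R\coloneqq\min\{R,D_{K,N}\}$. Then
\begin{equation}\label{eq:BG}
 \left(\frac{\mm(T_R)}{v_{K,N}(R)}\right)^{\frac1q}-\left(\frac{\mm(T_r)}{v_{K,N}(r)}\right)^{\frac1q}
 \le C_N\,\bar R^{\,2-\frac Nq}\,\rho^k_*(T_R,K)^{\frac1q}.
\end{equation}
Moreover, for every $p>q$,
\begin{equation}\label{eq:BGp}
 \left(\frac{\mm(T_R)}{v_{K,N}(R)}\right)^{\frac1p}-\left(\frac{\mm(T_r)}{v_{K,N}(r)}\right)^{\frac1p}
 \le \frac{p\,C_N}{p-q}\,\bar R^{\,2-\frac Nq}\,v_{K,N}(R)^{\frac1q-\frac1p}\,\rho^k_p(T_R,K)^{\frac1p}.
\end{equation}
\end{theorem}

For $N\ge2$ the power of $\bar R$ is zero, so the constant in \eqref{eq:BG} depends neither on $K$ nor on the radii. Letting $r\downarrow0$ with $K=0$, we see for instance that a complete $d$-manifold whose negative part of the Ricci curvature lies in $L^{d/2,1}$ has at most Euclidean volume growth. Compare with \cite{Car20}, where this question is studied under $L^{d/2}$ bounds.

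The closest earlier result is \cite[Thm.\ 1.1]{CNR}. It has the form \eqref{eq:BGp} with exponent $1/(2p-1)$ instead of $1/p$, and it assumes $\mm(B_\varrho(x))=o(\varrho)$ as $\varrho\downarrow0$ and $R<D_{K,N}$. Up to the value of the constant, it follows from \eqref{eq:BGp} by subadditivity of $t\mapsto t^{p/(2p-1)}$; see also Remark \ref{rem:negative}. The relative error in the volume ratio is of order $\eps_p^{1/2}$ in \cite{PW97,CW}, of order $\eps_p^{p/(2p-1)}$ in \cite{Aub07,CNR}, and of order $\eps_*$ here.

\medskip
The second result is the diameter estimate.

\begin{theorem}\label{thm:Myers}
For every $N\in(1,\infty)$ there is $C_N>0$ with the following property. Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space and let $K>0$. If $\rho^k_*(\X,K)<\infty$, or if $\rho^k_p(\X,K)<\infty$ for some $p>q$, then $\mm(\X)<\infty$. If in addition $\eps_*(\X)\le K/C_N$, then $\X$ is compact and
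\[
 \diam(\X)\le\pi\sqrt{\frac{N-1}K}\left(1+C_N\frac{\eps_*(\X)}K\right).
\]
\end{theorem}

For deficits in $L^p$ we identify the optimal constant to first order.

\begin{theorem}\label{thm:sharp}
Let $N\in(1,\infty)$, $K>0$ and $p\in(q,\infty)$. Let $\mathcal D_{N,p}(\delta)$ be the supremum of $\diam(\X)/D_{K,N}$ over all essentially non-branching $\CD(k,N)$ spaces of finite mass with $\eps_p(\X)\le K\delta$. Then
\[
 \mathcal D_{N,p}(\delta)=1+c_{N,p}\,\delta+o(\delta)\qquad\text{as }\delta\downarrow0,
\]
where
\[
 c_{N,p}\coloneqq\frac1\pi\left(\int_0^\pi(\sin t)^{N-1}\,\d t\right)^{\frac1p}\left(\int_0^\pi(\sin t)^{\frac{2p-N+1}{p-1}}\,\d t\right)^{1-\frac1p}.
\]
If $N$ is an integer, the same expansion holds when the supremum is restricted to smooth Riemannian metrics on $\mathbb S^N$.
\end{theorem}

As $p\to\infty$, the constant $c_{N,p}$ tends to $1/2$, the value given by the classical Myers theorem. For $N=3$ it equals $1/2$ for every $p$.

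The arguments of \cite{Aub07} and \cite[Thm.\ 1.2]{CNR} give an error that is a small power of $\eps_p$. In \cite{CNR} this is $\eps_p^{1/5}$ for $N\ge2$, and the power tends to zero as $N\downarrow1$.\footnote{The statement of \cite[Thm.\ 1.2]{CNR} displays $(\rho^k_p/\mm(\X))^{1/5}=\eps_p^{p/5}$, whereas it is deduced from \cite[Cor.\ 6.6]{CNR}, which concerns $\eps_p^{1/5}$. For $p>5$ the displayed form is contradicted by round spheres slightly larger than the model.} On closed manifolds of dimension $d\ge3$ and for $p>d/2$, a linear rate with an unspecified constant can also be extracted by combining \cite{Aub07}, the Sobolev inequality of \cite{Gal88} and the spectral diameter bound of Carron and Rose \cite{CR}. To our knowledge, the critical estimates for $N>2$ and Theorem \ref{thm:sharp} are new also on smooth manifolds.

\medskip
The last result concerns the first Dirichlet eigenvalue $\lambda_p(\Omega)$ of the $p$-Laplacian. This is the infimum of $\int_\Omega|Df|_p^p\,\d\mm/\int_\Omega|f|^p\,\d\mm$ over the nonzero $f\in W_0^{1,p}(\Omega)$, where $|Df|_p$ is the minimal $p$-weak upper gradient. We write $\lambda_p(K,N,r)$ for its value on the model ball of radius $r$.

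\begin{theorem}\label{thm:Cheng}
For every $K\in\R$, $N,p\in(1,\infty)$ and $r\in(0,D_{K,N})$ there are $\delta_{K,N,r}>0$ and $C_{K,N,r,p}>0$ with the following property. Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space and let $x\in\X$ satisfy $\eps_*(B_r(x))\le\delta_{K,N,r}$. Then
\[
 \lambda_p(B_r(x))\le\lambda_p(K,N,r)+C_{K,N,r,p}\,\eps_*(B_r(x)).
\]
\end{theorem}

In \cite[Thm.\ 1.3]{CNR}, which extends \cite{PS98,SW17}, the error is $\eps_{\bar p}^{\bar p/(2\bar p-1)}$, and both $\bar p>N/2$ and $\bar p\ge p/2$ are required. Here the integrability of the deficit does not depend on $p$.

All three main theorems of \cite{CNR} assume $\mm(B_\varrho(x))=o(\varrho)$, at the center or almost everywhere. We do not need this, but we do keep the essential non-branching assumption. Appendix \ref{app} shows that the linear rates are optimal. It also shows that, for $N>2$, Theorems \ref{thm:BG} and \ref{thm:Myers} fail in $L^{N/2,\beta}$ for every $\beta>1$. That $L^{d/2}$ is not enough on manifolds of dimension $d\ge3$, in contrast with the case of surfaces, was already observed in \cite{Aub07}.

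\medskip
\noindent\textbf{The method.} As in \cite{CNR}, we disintegrate $\mm$ along the geodesics issuing from $x$. The localization technique goes back to \cite{Kla17,CM17}, and we use the version for variable bounds proved in \cite{CNR}.

The one-dimensional analysis is different. We do not estimate powers of the mean curvature excess. We work instead with the linear inequality satisfied by the $(N-1)$-th root $u$ of the density. The difficulty is that the deficit is weighted by $u^{N-1}$, so it gives little information where $u$ is small. Lemma \ref{lem:slope} overcomes this by selecting an interval on which the slope of $u$ is bounded below and the whole failure of monotonicity occurs.

The outcome is Theorem \ref{thm:decomposition}: after discarding a fraction $O(\eps_*)$ of the mass, the distribution of $\sfd(x,\cdot)$ satisfies the \emph{exact} Bishop-Gromov monotonicity. This property is preserved by integration over the rays, and Theorems \ref{thm:BG}, \ref{thm:Myers} and \ref{thm:Cheng} follow from it quickly. For the diameter we compare two disjoint balls, as in the volume proof of the maximal diameter theorem \cite{Shi83}. For Theorem \ref{thm:sharp} we add two first-order expansions, one from each end of a diameter.

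\section{Preliminaries}
We set $n\coloneqq N-1$, $\sfd_x\coloneqq\sfd(x,\cdot)$ and $a\wedge b\coloneqq\min\{a,b\}$. The letter $C$ denotes a positive constant that depends only on $N$ and may change from line to line. Further dependencies are indicated by subscripts. Note that $n/q<2$ and $N/q\le2$.

Let $s$ solve $s''+\frac Kns=0$ with $s(0)=0$ and $s'(0)=1$. The model density and volume are
\begin{equation}\label{eq:model}
 h_{K,N}\coloneqq s^n\ \text{ on }(0,D_{K,N}),\qquad h_{K,N}\coloneqq0\ \text{ elsewhere},\qquad v_{K,N}(r)\coloneqq\int_0^rh_{K,N}\,\d t.
\end{equation}
We shall also use the non-decreasing function
\[
 \Lambda(R)\coloneqq(R\wedge D_{K,N})^{2-\frac Nq}\,v_{K,N}(R)^{\frac1q},
\]
which scales like the square of a length.

\subsection{The critical norm}
For a measure $\mu$ and a measurable function $w\ge0$, put
\[
 \|w\|_\mu\coloneqq\int_0^\infty\mu(\{w>\lambda\})^{\frac1q}\,\d\lambda.
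\]
If $\mu$ is a probability measure and $p>q$, then
\begin{equation}\label{eq:norms}
 \int w\,\d\mu\le\|w\|_\mu\le\frac p{p-q}\|w\|_{L^p(\mu)}.
\end{equation}
The second inequality follows from $\mu(\{w>\lambda\})\le1\wedge(\|w\|_{L^p(\mu)}/\lambda)^p$. If $\mu=\int\mu_\alpha\,\d\frq(\alpha)$ for a probability measure $\frq$, then Jensen's inequality at each level $\lambda$ gives
\begin{equation}\label{eq:concave}
 \int\|w\|_{\mu_\alpha}\,\d\frq(\alpha)\le\|w\|_\mu.
\end{equation}

\subsection{Localization of variable curvature bounds}
We refer to \cite[Sec.\ 2]{CNR} for the definitions of the $\CD(k,N)$ and essential non-branching conditions. Our spaces are geodesic and proper \cite[Thm.\ 5.3]{Ket17}, so $w$ is bounded on bounded sets. Apart from this, the two conditions enter the proofs of the estimates only through the following result.

\begin{theorem}[{\cite[Thm.\ 3.6, Sec.\ 5.1 and Lemma A.2]{CNR}}]\label{thm:loc}
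Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space and let $x\in\X$. There are a $\sigma$-finite measure space $(Q,\frq)$, unit speed geodesics $\gamma_\alpha\colon[0,r_\alpha)\to\X$ starting at $x$, and locally Lipschitz functions $h_\alpha\colon(0,r_\alpha)\to(0,\infty)$, depending measurably on $\alpha\in Q$, such that:
\begin{itemize}
\item[{\rm i)}] $\mm=\int_Q(\gamma_\alpha)_\sharp(h_\alpha\Leb^1)\,\d\frq(\alpha)$;
\item[{\rm ii)}] for $t<r_\alpha$, the only geodesic from $x$ to $\gamma_\alpha(t)$ is $\gamma_\alpha|_{[0,t]}$;
\item[{\rm iii)}] $(\log h_\alpha)''+\frac1n|(\log h_\alpha)'|^2\le-k\circ\gamma_\alpha$ in the sense of distributions.
\end{itemize}
\end{theorem}

This is the disintegration relative to $\sfd_x$, and it involves no assumption on $\mm(B_\varrho(x))$; see \cite{CM20} for the case of infinite mass. Item ii) holds because $\gamma_\alpha(t)$ lies in the non-branched transport set. Let us recall why almost every ray reaches $x$. Otherwise some compact set $A$ of positive measure would be covered by rays that avoid a fixed ball around $x$. For $t$ close to $1$, the $t$-midpoints from $A$ to $x$ would all be branching points. They form a set of positive measure by \cite[Prop.\ 2.5]{CNR}, which contradicts \cite[Cor.\ 3.3]{CNR}. On a Riemannian manifold, Theorem \ref{thm:loc} is integration in polar coordinates.

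\begin{definition}[Profiles]
Let $L\in(0,\infty)$ and let $w\colon(0,L)\to[0,\infty)$ be bounded and Borel. A \emph{$(K,w)$-profile} on $[0,L]$ is a continuous function $u\colon[0,L]\to[0,\infty)$, positive on $(0,L)$, such that
\begin{equation}\label{eq:profile}
 u''+\frac Knu\le\frac wnu\qquad\text{in the sense of distributions on }(0,L).
\end{equation}
We set $\mu_u\coloneqq u^n\Leb^1|_{(0,L)}$, and call $u$ \emph{normalized} if $\mu_u$ is a probability measure.
\end{definition}

A profile is semiconcave, and $u'$ will denote its right derivative. No condition is imposed on $u(0)$ other than its sign.

\begin{corollary}\label{cor:loc}
Let $T$ be star-shaped at $x$, and let $E\coloneqq T\cap B_R(x)$ have positive measure. There are a probability space $(Q,\frq)$, unit speed geodesics $\gamma_\alpha$ starting at $x$, and normalized $(K,w\circ\gamma_\alpha)$-profiles $u_\alpha$ on $[0,L_\alpha]$, with $L_\alpha\le R$, such that
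\[
 \frac{\mm|_E}{\mm(E)}=\int_Q(\gamma_\alpha)_\sharp\mu_{u_\alpha}\,\d\frq(\alpha).
\]
The numbers $\eps(\alpha)\coloneqq\|w\circ\gamma_\alpha\|_{\mu_{u_\alpha}}$ satisfy, for every $p>q$,
\begin{equation}\label{eq:reint}
 \int_Q\eps(\alpha)\,\d\frq\le\eps_*(E),\qquad\int_Q\eps(\alpha)^p\,\d\frq\le\Big(\frac p{p-q}\Big)^p\eps_p(E)^p.
\end{equation}
\end{corollary}

\begin{proof}
By item ii) of Theorem \ref{thm:loc}, the set $\gamma_\alpha^{-1}(E)$ is an interval with endpoints $0$ and $L_\alpha\le R$. Discard the indices with $L_\alpha=0$. By item iii) and the inequality $k\ge K-w$, the function $u=h_\alpha^{1/n}$ satisfies \eqref{eq:profile} on $(0,L_\alpha)$. In particular $u''\le a^2u$ for some $a>0$. Hence $u(t)/\cosh(at)$ is a positive concave function of $\tanh(at)$, and $u$ extends continuously to $[0,L_\alpha]$.

Now divide $h_\alpha$ by its mass on $(0,L_\alpha)$, and multiply $\frq$ by this mass divided by $\mm(E)$. The bounds \eqref{eq:reint} follow from \eqref{eq:concave} and \eqref{eq:norms}.
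\end{proof}

\subsection{Weighted intervals and warped products}\label{sec:warped}
Our examples are of two kinds. If $u$ is a $(K,w)$-profile and $w$ is continuous on $[0,L]$, then $([0,L],|\cdot|,\mu_u)$ is a non-branching $\CD(K-w,N)$ space \cite[Lemma A.2]{CNR}.

If $N$ is an integer and $u$ is smooth, the Ricci eigenvalues of $g=\d t^2+u(t)^2g_{\mathbb S^n}$ are $-nu''/u$ and $-u''/u+(n-1)(1-u'^2)/u^2$. Therefore, for $w\ge0$,
\begin{equation}\label{eq:warped}
 u''+u\le\frac wnu\quad\text{and}\quad u'^2+u^2\le1\qquad\Longrightarrow\qquad{\rm Ric}_g\ge(n-w)g.
\end{equation}
A closed $N$-manifold with this Ricci bound is a non-branching $\CD(n-w,N)$ space \cite{Ket17}.

\section{One-dimensional comparison estimates}
The Lorentz norm enters through the following elementary inequality.

\begin{lemma}\label{lem:sublevel}
Let $N\ge2$, let $u$ be a $(K,w)$-profile on $[0,L]$, and let $J\subset(0,L)$ be an interval. Suppose that $\Leb^1(J\cap\{u<\lambda\})\le A\lambda$ for some $A>0$ and all $\lambda>0$. Then
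\[
 \int_Jwu\,\d t\le2A^{1-\frac2N}\|w\|_{\mu_u}.
\]
\end{lemma}

\begin{proof}
Let $E\subset J$ be a Borel set of positive measure. Splitting $E$ according to whether $u<\lambda$, we get $\int_Eu\,\d t\le A\lambda^2+\lambda^{2-N}\mu_u(E)$. The choice $\lambda=(\mu_u(E)/A)^{1/N}$ gives
\[
 \int_Eu\,\d t\le2A^{1-\frac2N}\mu_u(E)^{\frac2N}.
\]
Apply this to the superlevel sets of $w$ in $J$ and integrate over the levels.
\end{proof}

\subsection{Non-positive curvature}
\begin{lemma}\label{lem:slope}
Let $K\le0$, let $u$ be a $(K,w)$-profile on $[0,L]$, and put $f\coloneqq u/s$. Then
\[
 f(b)^{\frac nq}-f(a)^{\frac nq}\le\frac{16}nL^{2-\frac Nq}\|w\|_{\mu_u},\qquad\forall\,0<a\le b\le L.
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $n/q$ in $u$, so we may assume $f(a)<f(b)=1$. Decreasing $b$ if necessary, we may also assume $u<s$ on $[a,b)$. Set
\[
 \omega\coloneqq\sqrt{-K/n},\qquad c(t)\coloneqq e^{-\omega t},\qquad P\coloneqq u'c-uc',\qquad\theta\coloneqq\max\{f(a),3/4\}<1.
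\]
Since $s'c-sc'=1$, for every constant $\vartheta$ we have
\begin{equation}\label{eq:Pquot}
 \left(\frac{u-\vartheta s}c\right)'=\frac{P-\vartheta}{c^2}\qquad\text{a.e.\ on }(0,L).
\end{equation}
Moreover $P'=(u''-\omega^2u)c$ as measures, so \eqref{eq:profile} gives
\begin{equation}\label{eq:Pincr}
 P(t')-P(t)\le\frac1n\int_t^{t'}wuc\,\d\tau,\qquad\forall\,0<t<t'<L.
\end{equation}

\noindent\textsc{Step 1: Choice of an interval}. The function $(u-s)/c$ is negative at $a$ and zero at $b$. By \eqref{eq:Pquot}, there is $t_2\in(a,b)$ with $P(t_2)>1$. The function $(u-\theta s)/c$ is non-negative at $0$ and non-positive at $a$, so $P\le\theta$ somewhere in $(0,a)$. Define
\[
 t_1\coloneqq\sup\{t\in(0,t_2):P(t)\le\theta\},\qquad J\coloneqq(t_1,t_2).
\]
In \eqref{eq:Pincr} take $t'=t_2$, and let $t$ tend to $t_1$ within $\{P\le\theta\}$. This yields
\begin{equation}\label{eq:gain}
 1-\theta\le\frac1n\int_Jwuc\,\d t.
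\end{equation}
In particular $J$ is not empty. By construction, $P>\theta$ on $J$.

We claim that $u\le s$ on $J$. This is known on $J\cap[a,b)$. If $t\in J$ and $t<a$, then $(u-\theta s)/c$ is increasing on $[t,a]$ and non-positive at $a$, so $u(t)\le\theta s(t)$. The claim follows, and it gives
\begin{equation}\label{eq:slope}
 u'=e^{\omega t}P-\omega u\ge\tfrac34e^{\omega t}-\sinh(\omega t)=\tfrac14e^{\omega t}+\tfrac12e^{-\omega t}\ge\tfrac12\qquad\text{on }J.
\end{equation}

\noindent\textsc{Step 2: Conclusion}. If $N\ge2$, then by \eqref{eq:slope} we can apply Lemma \ref{lem:sublevel} with $A=2$. As $c\le1$, we obtain $\int_Jwuc\,\d t\le4\|w\|_{\mu_u}$. If $N<2$, we use $u\le s$, $c\le1$ and $s(t)c(t)\le t$ to get
\[
 uc\le u^n(sc)^{2-N}\le L^{2-N}u^n\qquad\text{on }J.
\]
In both cases \eqref{eq:gain} gives $1-\theta\le\frac4nL^{2-N/q}\|w\|_{\mu_u}$. Finally, $1-f(a)^{n/q}\le1-f(a)^2\le4(1-\theta)$.
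\end{proof}

\subsection{Positive curvature}
Here we normalize $K=n$, so that $s=\sin$ and $D_{K,N}=\pi$.

\begin{lemma}\label{lem:positive}
There is $\delta_N\in(0,1)$ with the following property. Let $u$ be a normalized $(n,w)$-profile on $[0,L]$. Put $\eps\coloneqq\|w\|_{\mu_u}$, $M\coloneqq\max u$ and $\ell\coloneqq L\wedge\pi$, and suppose that $\ell^2\eps\le\delta_N$. Then:
\begin{itemize}
\item[{\rm i)}] $u(t)\ge\frac M{2L}\min\{t,L-t\}$ on $[0,L]$; moreover $1\le M^nL\le C$ and $\int_0^Lu^{n-1}\,\d t\le CM^{n-1}L$;
\item[{\rm ii)}] $\int_0^Lwu\,\d t\le8ML\eps$;
\item[{\rm iii)}] $L<2\pi$ and $\int_\ell^Lu^n\,\d t\le C\eps^N$;
\item[{\rm iv)}] $u'(t)\sin t-u(t)\cos t\le\frac1n\int_0^twu\sin\,\d\tau$ for $t\in(0,\ell)$;
\item[{\rm v)}] there is a function $z$ on $[0,\ell]$, with $0\le z\le CM\ell^2\eps$, such that
\[
 G\coloneqq\left(\frac{(u-z)^+}{\sin}\right)^n\ \text{ on }(0,\ell),\qquad G\coloneqq0\ \text{ on }[\ell,\pi)
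\]
is non-increasing and satisfies $\int_0^\pi G\sin^n\,\d t\ge1-C\ell^2\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
\textsc{Step 1: Items {\rm i)} and {\rm ii)} for $L\le4\pi$}. In this case $L^2\eps\le16\delta_N$. Normalization gives $M^nL\ge1$, that is, $(M/L)^n\ge L^{-N}$. Let $b$ be a maximum point of $u$. Since $u$ is also a $(0,w)$-profile, Lemma \ref{lem:slope} gives, for $0<t\le b$,
\[
 \left(\frac{u(t)}t\right)^{\frac nq}\ge\left(\frac ML\right)^{\frac nq}-\frac{16}nL^{2-\frac Nq}\eps\ge\left(\frac ML\right)^{\frac nq}\left(1-\frac{16}nL^2\eps\right).
\]
For $\delta_N$ small, it follows that $u(t)\ge Mt/(2L)$ on $[0,b]$. The same argument applied to $u(L-\cdot)$ completes the first bound in i). The other two follow by integrating this bound or the bound $u\le M$; recall that $n-1>-1$.

If $N\ge2$, Lemma \ref{lem:sublevel} applies on $(0,L)$ with $A=4L/M$, and
\[
 \int_0^Lwu\,\d t\le8(L/M)^{1-\frac2N}\eps=8ML(M^nL)^{-\frac2N}\eps\le8ML\eps.
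\]
If $N<2$, then $\int_0^Lwu\,\d t\le M^{1-n}\eps\le ML\eps$. This proves ii).

\noindent\textsc{Step 2: Item {\rm iii)} for $L\le4\pi$}. We may assume $L>\pi$, so that $\eps\le\delta_N/\pi^2$ and $M\le C$. For $0\le a<b\le L$, let $\varphi(t)\coloneqq\sin\frac{\pi(t-a)}{b-a}$. Multiplying \eqref{eq:profile} by $\varphi$ and integrating by parts twice, we get
\begin{equation}\label{eq:test}
 \frac\pi{b-a}\big(u(a)+u(b)\big)+\left(1-\frac{\pi^2}{(b-a)^2}\right)\int_a^bu\varphi\,\d t\le\frac1n\int_a^bwu\,\d t\le\frac8nML\eps.
\end{equation}
This is first obtained for $0<a<b<L$, and it extends to the endpoints by continuity.

For $[a,b]=[0,L]$, item i) gives $\int_0^L u\varphi\,\d t\ge ML/32$. Hence $1-\pi^2/L^2\le C\eps$, and so $L\le\pi+C\eps<2\pi$ if $\delta_N$ is small. For $[a,b]=[t-\pi,t]$, \eqref{eq:test} gives $u(t)\le C\eps$ on $[\pi,L]$. These two bounds prove iii).

\noindent\textsc{Step 3: The case $L>4\pi$ does not occur}. Otherwise, divide $[0,L]$ into intervals $I_j$ with lengths in $[2\pi,4\pi]$. Let $\mu_j$ be the normalized restriction of $\mu_u$ to $I_j$. Up to a translation, $\mu_j$ comes from a normalized profile of length at least $2\pi$. Steps 1 and 2 then force $\|w\|_{\mu_j}>\delta_N/\pi^2$. By \eqref{eq:concave},
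\[
 \eps\ge\sum_j\mu_u(I_j)\|w\|_{\mu_j}>\delta_N/\pi^2,
\]
which contradicts the assumption.

\noindent\textsc{Step 4: Items {\rm iv)} and {\rm v)}}. Define
\[
 z(t)\coloneqq\frac1n\int_0^t\sin(t-\tau)\,w(\tau)u(\tau)\,\d\tau,\qquad t\in[0,\ell].
\]
By ii) and $L\le2\ell$, we have $0\le z\le CM\ell^2\eps$. Also $z''+z=wu/n$ and $z(0)=z'(0)=0$. Thus $y\coloneqq u-z$ satisfies $y''+y\le0$ and $y(0)\ge0$, and $W\coloneqq y'\sin-y\cos$ is non-increasing on $(0,\ell)$.

Suppose that $W(t_0)>0$ for some $t_0$. Then $(y/\sin)'\ge W(t_0)/\sin^2$ on $(0,t_0)$. Integrate from $t$ to $t_0$, multiply by $\sin t$ and let $t\downarrow0$. This gives $y(0)\le-W(t_0)<0$, a contradiction. Hence $W\le0$.

Since $z'\sin-z\cos=\frac1n\int_0^twu\sin\,\d\tau$, this is item iv). It also shows that $y/\sin$, and hence $G$, is non-increasing. Finally, $0\le u^n-(y^+)^n\le\max\{n,1\}\,u^{n-1}z$ on $(0,\ell)$, so i) and iii) give
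\[
 1-\int_0^\pi G\sin^n\,\d t\le CM^{n-1}L\cdot M\ell^2\eps+\int_\ell^Lu^n\,\d t\le C\ell^2\eps.
\]
Here we used that the last integral vanishes unless $\ell=\pi$.
\end{proof}

\subsection{The monotone part of a density}
Given a $(K,w)$-profile $u$ on $[0,L]$, set
\[
 F_u(t)\coloneqq\inf_{0<\tau\le t}\frac{u(\tau)^n}{h_{K,N}(\tau)}\quad\text{if }0<t<L\wedge D_{K,N},\qquad F_u(t)\coloneqq0\quad\text{if }t\ge L\wedge D_{K,N}.
\]
On $(0,L\wedge D_{K,N})$, this is the largest non-increasing function $F$ with $Fh_{K,N}\le u^n$.

\begin{proposition}\label{prop:1D}
For every $K\in\R$ and every normalized $(K,w)$-profile $u$ on $[0,L]$,
\[
 \int_0^LF_u\,h_{K,N}\,\d t\ge1-C\Lambda(L)\|w\|_{\mu_u}.
\]
If $K\le0$, one can take $C=16q/n$.
\end{proposition}

\begin{proof}
\textsc{Case $K\le0$}. Let $f=u/s$ and $B\coloneqq\frac{16}nL^{2-N/q}\|w\|_{\mu_u}$. Lemma \ref{lem:slope} says that $f^{n/q}-F_u^{1/q}\le B$. By convexity of the $q$-th power, $f^n-F_u\le qBf^{n(1-1/q)}$. As $\int_0^Lf^nh_{K,N}\,\d t=1$, H\"older's inequality gives
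\[
 1-\int_0^LF_u\,h_{K,N}\,\d t\le qB\,v_{K,N}(L)^{\frac1q}=\frac{16q}n\Lambda(L)\|w\|_{\mu_u}.
\]

\noindent\textsc{Case $K>0$}. The statement is invariant under rescaling of the interval, so let $K=n$. Then $\ell^2\le C\Lambda(L)$, where $\ell=L\wedge\pi$. If $\ell^2\|w\|_{\mu_u}\le\delta_N$, we conclude by item v) of Lemma \ref{lem:positive}, because $F_u\ge G$. Otherwise the claimed lower bound is negative, once $C$ is large enough.
\end{proof}

\section{Bishop-Gromov comparison}
\subsection{Decomposition of the radial distribution}
\begin{theorem}\label{thm:decomposition}
Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space and let $K\in\R$. Let $T$ be star-shaped at $x$, and suppose that $E\coloneqq T\cap B_R(x)$ has positive measure. Then there are a non-increasing function $F\colon(0,R)\to[0,\infty)$ and a non-negative measure $\nu$ on $(0,R)$ such that
\[
 (\sfd_x)_\sharp\frac{\mm|_E}{\mm(E)}=Fh_{K,N}\Leb^1+\nu,\qquad\nu((0,R))\le C\Lambda(R)\,\eps_*(E).
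\]
\end{theorem}

\begin{proof}
Use Corollary \ref{cor:loc} and set $F\coloneqq\int_QF_{u_\alpha}\,\d\frq(\alpha)$. The integrand is jointly measurable, because by continuity the infimum defining $F_{u_\alpha}(t)$ can be restricted to rational multiples of $t$. The function $F$ is non-increasing. Since $\sfd_x(\gamma_\alpha(t))=t$,
\[
 Fh_{K,N}\Leb^1\le\int_Q\mu_{u_\alpha}\,\d\frq=(\sfd_x)_\sharp\frac{\mm|_E}{\mm(E)}.
\]
In particular $F$ is finite. Let $\nu$ be the difference of the two sides. By Proposition \ref{prop:1D} and \eqref{eq:reint}, its mass is at most $C\int_Q\Lambda(L_\alpha)\eps(\alpha)\,\d\frq\le C\Lambda(R)\eps_*(E)$.
\end{proof}

\subsection{Proof of Bishop-Gromov comparison}
\begin{proof}[Proof of Theorem \ref{thm:BG}]
We may assume $\mm(T_R)>0$. Take $F$ from Theorem \ref{thm:decomposition}. As $F$ is non-increasing,
\begin{equation}\label{eq:ratio}
 \frac{\mm(T_r)}{\mm(T_R)}\ge\int_0^rFh_{K,N}\,\d t\ge\frac{v_{K,N}(r)}{v_{K,N}(R)}\int_0^RFh_{K,N}\,\d t\ge\frac{v_{K,N}(r)}{v_{K,N}(R)}\big(1-C\Lambda(R)\eps_*(T_R)\big).
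\end{equation}
Write $A(t)\coloneqq\mm(T_t)/v_{K,N}(t)$. For $\beta\ge1$ and $\xi\ge0$ we have $1-\xi^{1/\beta}\le(1-\xi)^+$. With $\xi=A(r)/A(R)$, \eqref{eq:ratio} therefore gives
\[
 A(R)^{\frac1\beta}-A(r)^{\frac1\beta}\le CA(R)^{\frac1\beta}\Lambda(R)\eps_*(T_R).
\]
For $\beta=q$ this is \eqref{eq:BG}. For $\beta=p$, combined with \eqref{eq:star-p}, it gives \eqref{eq:BGp}.
\end{proof}

\begin{remark}\label{rem:negative}
For $K<0$, the constants in \cite{CW} and \cite[Thm.\ 1.1]{CNR} are bounded in $R$. The factor in front of $(\rho_p^k)^{1/p}$ in \eqref{eq:BGp} can also be replaced by a constant $C_{K,N,p}$ in this case. Indeed, let $p'\coloneqq\frac p{p-1}$ and $\kappa\coloneqq\frac{p-n}{p-1}\in(-1,p')$. In the proof of Lemma \ref{lem:slope}, H\"older's inequality gives
\[
 \int_Jwuc\,\d t\le\|w\|_{L^p(\mu_u)}\left(\int_Ju^\kappa c^{p'}\,\d t\right)^{\frac1{p'}}.
\]
The last integral is bounded in terms of $K,N,p$. For $\kappa\ge0$ use $u\le s$. For $\kappa<0$ use $u(t)\ge(t-t_1)/2$ and $c(t)\le c(t-t_1)$. Hence $f(b)^{n/p}-f(a)^{n/p}\le C_{K,N,p}\|w\|_{L^p(\mu_u)}$. The proofs of Proposition \ref{prop:1D} and of Theorems \ref{thm:decomposition} and \ref{thm:BG} then apply with $p$, $\|\cdot\|_{L^p}$ and $v_{K,N}^{1/p}$ in place of $q$, $\|\cdot\|_\mu$ and $\Lambda$.
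\end{remark}

\section{Myers' diameter estimate}
The quantities $\diam(\X)/D_{K,N}$, $\eps_*(\X)/K$ and $\eps_p(\X)/K$ do not change when $\sfd$ and $\mm$ are rescaled. We therefore take $K=n$ throughout this section. We write
\[
 Z\coloneqq\int_0^\pi\sin^nt\,\d t,\qquad\sigma\coloneqq Z^{-1}\sin^n\Leb^1|_{(0,\pi)}.
\]

\subsection{Proof of diameter estimate}
\begin{proof}[Proof of Theorem \ref{thm:Myers}]
The function $\Lambda$ is constant on $[\pi,\infty)$. Thus \eqref{eq:ratio} with $T=\X$ reads
\begin{equation}\label{eq:large}
 \mm(B_r(x))\ge\sigma([0,r])\big(1-C\eps_*(B_R(x))\big)\mm(B_R(x)),\qquad\forall\,R\ge\max\{r,\pi\}.
\end{equation}
Suppose that $\mm(\X)=\infty$. Under either finiteness assumption, $\eps_*(B_R(x))\to0$ as $R\to\infty$; in the second case we use \eqref{eq:star-p}. Then \eqref{eq:large} gives $\mm(B_\pi(x))=\infty$, which is impossible. So we may normalize $\mm(\X)=1$. Letting $R\to\infty$ in \eqref{eq:large}, we obtain
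\begin{equation}\label{eq:balls}
 \mm(B_r(x))\ge\sigma([0,r])-C\eps_*(\X),\qquad\forall\,x\in\X,\ r>0.
\end{equation}
Suppose that $\sfd(x,y)=2r>\pi$. The balls $B_r(x)$ and $B_r(y)$ are disjoint, so one of them has measure at most $1/2=\sigma([0,\pi/2])$. By \eqref{eq:balls}, $\sigma([\pi/2,r])\le C\eps_*(\X)$. If $\eps_*(\X)$ is small in terms of $N$, this forces $r<3\pi/4$, and then $r-\pi/2\le C\eps_*(\X)$. This is the diameter bound. Compactness follows since $\X$ is proper.
\end{proof}

\subsection{A first-order estimate along rays}
Fix $\eta\in(0,1)$ and a continuous function $\chi\colon\R\to[0,1]$ that has compact support in $(0,\pi)$ and equals $1$ on $[\eta,\pi-\eta]$. Define
\[
 \Gamma(t)\coloneqq\chi(t)\,\sin^{2-n}t\int_t^\pi\sin^{n-1}\tau\,\d\tau\quad\text{on }(0,\pi),\qquad\Gamma\coloneqq0\quad\text{elsewhere}.
\]
This function is non-negative, bounded and uniformly continuous.

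\begin{lemma}\label{lem:first}
There are $C_0=C_0(N)$ and $\bar\eps=\bar\eps(N,\eta,\chi)>0$ such that every normalized $(n,w)$-profile $u$ with $\eps\coloneqq\|w\|_{\mu_u}\le\bar\eps$ satisfies
\begin{equation}\label{eq:first}
 -N\int\cos t\,\d\mu_u\le\int\Gamma w\,\d\mu_u+C_0\,\eta\,\eps.
\end{equation}
\end{lemma}

\begin{proof}
We take $\bar\eps\le\delta_N/\pi^2$. Then Lemma \ref{lem:positive} applies, and we use its notation and its items.

\noindent\textsc{Step 1: An integral inequality}. Almost everywhere on $(0,\ell)$,
\[
 (u^n\sin)'=Nu^n\cos+nu^{n-1}(u'\sin-u\cos).
\]
Integrate over $(0,\ell)$ and note that $u(\ell)^n\sin\ell\ge0$. By iv), Fubini's theorem and iii),
\[
 -N\int\cos t\,\d\mu_u\le\int_0^\ell w(t)u(t)\sin t\;I(t)\,\d t+C\eps^N,\qquad I(t)\coloneqq\int_t^\ell u^{n-1}\,\d\tau.
\]
By i), ii) and iii), $I(0)\int_0^Lwu\,\d t\le C_1\eps$ with $C_1=C_1(N)$. At the points of $(0,\pi)$ where $\chi<1$ we have $\sin\le\eta$. Hence
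\begin{equation}\label{eq:first2}
 -N\int\cos t\,\d\mu_u\le\int_{(0,\ell)}\big(\chi\,u^{1-n}I\sin\big)\,w\,\d\mu_u+C_1\eta\eps+C\eps^N.
\end{equation}
Set $C_0\coloneqq C_1+1$. Suppose, by contradiction, that \eqref{eq:first} fails for a sequence of normalized $(n,w_j)$-profiles $u_j$ with $\eps_j\to0$.

\noindent\textsc{Step 2: Convergence to the model}. The right-hand side of \eqref{eq:first} is non-negative, so $\int\cos t\,\d\mu_{u_j}<0$. In particular $\pi/2<L_j<2\pi$, and $1/C\le M_j\le C$. Let $G_j,z_j$ be given by v). Since $G_j$ is non-increasing and $\int_0^\pi\cos\,\sin^n\,\d t=0$,
\[
 \int_0^\pi|G_j-G_j(\tfrac\pi2)|\,|\cos|\sin^n\,\d t=\int_0^\pi G_j\cos\,\sin^n\,\d t\le\int\cos t\,\d\mu_{u_j}+C\eps_j\le C\eps_j.
\]
By monotonicity, $G_j-G_j(\pi/2)\to0$ locally uniformly on $(0,\pi)$. As $|\cos|$ is bounded below near $0$ and $\pi$, the convergence also holds in $L^1(\sigma)$. Because $\int_0^\pi G_j\sin^n\,\d t\to1$, we conclude that $G_j\to1/Z$ locally uniformly.

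It follows that $\ell_j\to\pi$. Since $z_j\to0$ uniformly, also $u_j\to Z^{-1/n}\sin$ locally uniformly on $(0,\pi)$.

\noindent\textsc{Step 3: Conclusion}. By i), the functions $u_j^{n-1}$ are uniformly integrable. Therefore $I_j(t)\to Z^{(1-n)/n}\int_t^\pi\sin^{n-1}\tau\,\d\tau$ uniformly on the support of $\chi$. The powers of $Z$ cancel, and $\chi u_j^{1-n}I_j\sin\to\Gamma$ uniformly. By \eqref{eq:norms}, $\int w_j\,\d\mu_{u_j}\le\eps_j$. Since $N>1$, \eqref{eq:first2} becomes
\[
 -N\int\cos t\,\d\mu_{u_j}\le\int\Gamma w_j\,\d\mu_{u_j}+\big(C_1\eta+o(1)\big)\eps_j.
\]
Thus \eqref{eq:first} holds for large $j$, a contradiction.
\end{proof}

\subsection{The optimal constant}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $p'\coloneqq p/(p-1)$. Since $(2-n)p'+n=\frac{2p-N+1}{p-1}$, we have
\[
 c^*\coloneqq\frac Zn\,\|\sin^{2-n}\|_{L^{p'}(\sigma)}=\frac\pi n\,c_{N,p}.
\]
We must show that, under the constraint $\eps_p(\X)\le\eps$, the supremum of the diameter is $\pi+c^*\eps+o(\eps)$.

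\noindent\textsc{Step 1: Reintegration}. Consider a sequence of spaces with $\mm(\X)=1$ and $\eps\coloneqq\eps_p(\X)\to0$. We omit the index of the sequence. By Theorem \ref{thm:Myers} the spaces are eventually compact. For the upper bound we may assume $\Delta\coloneqq\diam(\X)-\pi>0$, and then $\Delta\le C_p\,\eps$. Choose $x,y$ with $\sfd(x,y)=\pi+\Delta$.

Fix $\eta$ and $\chi$. The left-hand side of \eqref{eq:first} is at most $N$. So \eqref{eq:first} holds for every normalized profile if we add $N(\|w\|_{\mu_u}/\bar\eps)^p$ to its right-hand side. Integrate this inequality over the rays from $x$, using Corollary \ref{cor:loc} with $E=\X$. By \eqref{eq:reint} and $p>1$, the added term contributes $o(\eps)$. Do the same at $y$ and sum:
\begin{equation}\label{eq:two}
 -N\int(\cos\sfd_x+\cos\sfd_y)\,\d\mm\le\int\big(\Gamma(\sfd_x)+\Gamma(\sfd_y)\big)w\,\d\mm+C_p\,\eta\eps+o(\eps).
\end{equation}

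We have $0\le\pi+\Delta-\sfd_x\le\sfd_y\le\pi+\Delta$. The function $-\cos$ increases on $[0,\pi]$, and on $[\pi,\pi+\Delta]$ it is within $\Delta^2/2$ of its maximum. Hence
\[
 -\cos\sfd_y\ge\cos(\sfd_x-\Delta)-\tfrac12\Delta^2\ge\cos\sfd_x+\Delta\sin\sfd_x-\Delta^2.
\]
Insert this in \eqref{eq:two} and use H\"older's inequality. Since $\Delta^2=o(\eps)$,
\begin{equation}\label{eq:Delta}
 \frac\Delta\eps\,N\int\sin\sfd_x\,\d\mm\le\|\Gamma(\sfd_x)+\Gamma(\sfd_y)\|_{L^{p'}(\mm)}+C_p\,\eta+o(1).
\end{equation}

\noindent\textsc{Step 2: Upper bound}. For $r\in(0,\pi)$, the balls $B_r(x)$ and $B_{\pi-r}(y)$ are disjoint. Applying \eqref{eq:balls} to both gives $\mm(B_r(x))\to\sigma([0,r])$. Thus $(\sfd_x)_\sharp\mm$, and likewise $(\sfd_y)_\sharp\mm$, converges weakly to $\sigma$, with uniformly bounded supports. The non-negative function $\sfd_x+\sfd_y-\pi$ therefore has integral tending to zero. Consequently, the joint law of $(\sfd_x,\sfd_y)$ converges to the law of $(t,\pi-t)$ under $\sigma$.

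Set $Y\coloneqq\int_0^\pi\sin^{n-1}t\,\d t$. Then
\[
 \Gamma(t)+\Gamma(\pi-t)\le Y\sin^{2-n}t,\qquad N\int\sin t\,\d\sigma=\frac{nY}Z,
\]
where the identity is Wallis' recursion. Passing to the limit in \eqref{eq:Delta} gives $\limsup\Delta/\eps\le c^*+C_p\,\eta$. Since $\eta$ is arbitrary, the upper bound follows.

\noindent\textsc{Step 3: Lower bound}. Let $w_0\in C_c^\infty(0,\pi/2)$ be non-negative and nonzero. For small $\tau>0$, let $u_\tau$ solve
\[
 u''+u=\frac{\tau w_0}nu,\qquad u(0)=0,\quad u'(0)=1.
\]
Then $u_\tau=\sin+O(\tau)$ in $C^2([0,\pi])$, and its first critical point is $t_\tau=\pi/2+O(\tau)$. Integrating $(u_\tau'\sin-u_\tau\cos)'=\frac\tau nw_0u_\tau\sin$ over $(0,t_\tau)$, we find
\[
 2t_\tau=\pi+\frac{2\tau}n\int_0^{\pi/2}w_0\sin^2\,\d t+O(\tau^2).
\]
Extend $u_\tau$ and $w\coloneqq\tau w_0$ from $[0,t_\tau]$ to $[0,2t_\tau]$ by reflection. By Section \ref{sec:warped}, we obtain a $\CD(n-w,N)$ interval of diameter $2t_\tau$ with
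\[
 \eps_p=\tau\left(\frac2Z\int_0^{\pi/2}w_0^p\sin^n\,\d t\right)^{\frac1p}+o(\tau).
\]
By the duality between $L^p(\sigma)$ and $L^{p'}(\sigma)$, the supremum over $w_0$ of $\lim_{\tau\downarrow0}(2t_\tau-\pi)/\eps_p$ is $c^*$. As $\tau$ ranges over all small values, this proves the lower bound.

\noindent\textsc{Step 4: Smooth examples}. Let $N$ be an integer. Fix a smooth function $b\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,1)$. The solution of $U''+bU=0$ with $U(0)=0$ and $U'(0)=1$ satisfies $U'\ge1/2$ on $[0,1]$ and $a_0\coloneqq U'(1)<1$. Take $\tau$ so small that $a_0^2(u_\tau'^2+u_\tau^2)<1$ on $[0,\pi]$. For small $\varrho>0$, let $u$ solve
\[
 u''+\Big(1+\varrho^{-2}b(t/\varrho)-\frac{\tau w_0}n\Big)u=0,\qquad u(0)=0,\quad u'(0)=1.
\]
As $\varrho\downarrow0$, we have $u(\varrho\,\cdot)/\varrho\to U$ in $C^1([0,1])$. Hence $u'>0$ on $[0,\varrho]$, and $u'^2+u^2$ is non-increasing there. Also $(u,u')(\varrho)\to(0,a_0)$, so $\|u-a_0u_\tau\|_{C^1([\varrho,\pi])}\to0$. It follows that, for small $\varrho$, we have $u'^2+u^2\le1$ up to the first critical point $t_{\tau,\varrho}$ of $u$, and that $t_{\tau,\varrho}\to t_\tau$.

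Reflect $u$ and $w=\tau w_0$ about $t_{\tau,\varrho}$. The metric $\d t^2+u^2g_{\mathbb S^n}$ is smooth on $\mathbb S^N$: it is round near the poles, and near the equator $u$ is a multiple of $\cos(t-t_{\tau,\varrho})$. By \eqref{eq:warped} it satisfies ${\rm Ric}\ge n-w$. Its poles are at distance $2t_{\tau,\varrho}$, and its deficit $\eps_p$ converges to that of Step 3 as $\varrho\downarrow0$. So smooth metrics give the same lower bound.
\end{proof}

\section{Cheng's comparison principle}
\subsection{The model eigenfunction}
Fix $p\in(1,\infty)$ and $r\in(0,D_{K,N})$, and write $\lambda\coloneqq\lambda_p(K,N,r)$. We recall two facts from \cite[App.\ B]{CNR}. First, there is a non-increasing Lipschitz function $\phi\colon[0,r]\to[0,1]$ with $\phi(0)=1$, $\phi(r)=0$ and
\begin{equation}\label{eq:eigen}
 |\phi'(t)|^{p-1}h_{K,N}(t)=\lambda\int_0^t\phi^{p-1}h_{K,N}\,\d\tau,\qquad t\in(0,r).
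\end{equation}
Second, $\phi\circ\sfd_x\in W_0^{1,p}(B_r(x))$, with $|D(\phi\circ\sfd_x)|_p\le|\phi'|\circ\sfd_x$ almost everywhere. This is the test function used since Cheng's work \cite{Che75}.

\subsection{Proof of Cheng's comparison principle}
\begin{proof}[Proof of Theorem \ref{thm:Cheng}]
Let $B\coloneqq B_r(x)$, and normalize $\mm(B)=1$. Take $F$ and $\nu$ from Theorem \ref{thm:decomposition} with $E=B$. We choose $\delta_{K,N,r}$ so small that $\nu((0,r))\le1/2$.

Set $g\coloneqq|\phi'|^p-\lambda\phi^p$. By \eqref{eq:eigen},
\[
 \int_0^tg\,h_{K,N}\,\d\tau=-\phi(t)|\phi'(t)|^{p-1}h_{K,N}(t)\le0,\qquad\forall\,t\in(0,r).
\]
The superlevel sets of $F$ are intervals starting at $0$. The layer cake formula thus gives $\int_0^rgFh_{K,N}\,\d t\le0$, and therefore
\begin{equation}\label{eq:num}
 \int_Bg\circ\sfd_x\,\d\mm\le\int g\,\d\nu\le C\,{\rm Lip}(\phi)^p\Lambda(r)\,\eps_*(B).
\end{equation}
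Both $\phi^p$ and $F$ are non-increasing, and $\int_0^rFh_{K,N}\,\d t\ge1/2$. Chebyshev's integral inequality gives
\begin{equation}\label{eq:den}
 \int_B\phi^p\circ\sfd_x\,\d\mm\ge\int_0^r\phi^pFh_{K,N}\,\d t\ge\frac1{2v_{K,N}(r)}\int_0^r\phi^ph_{K,N}\,\d t.
\end{equation}
Testing with $\phi\circ\sfd_x$ shows that $\lambda_p(B)-\lambda$ is at most the quotient of the left-hand sides of \eqref{eq:num} and \eqref{eq:den}. The theorem follows.
\end{proof}

\appendix
\section{Optimality of the estimates}\label{app}
\subsection{The linear rate}
For the diameter, optimality is part of Theorem \ref{thm:sharp}. For the other two results, take the one-dimensional $(K-\tau,N)$-model with $x=0$ and $\tau>0$ small. Here $w\equiv\tau$, so $\eps_*=\eps_p=\tau$ on every ball. For $R<D_{K,N}$, uniformly on $(0,R]$,
\[
 \frac{h_{K-\tau,N}}{h_{K,N}}=1+\tau\psi+O(\tau^2),\qquad\text{where }\psi'(t)=\frac1{s(t)^2}\int_0^ts^2\,\d t'>0.
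\]
Hence, for fixed $r<R$, the left-hand sides of \eqref{eq:BG} and \eqref{eq:BGp} are bounded below by a positive multiple of $\tau$. In Theorem \ref{thm:Cheng} the linear rate is attained already for $N=3$ and $p=2$, since $\lambda_2(K,3,r)=\pi^2/r^2-K/2$.

\subsection{The integrability}
For a probability measure $\mu$ and $\beta\in[1,\infty)$, set
\[
 \|w\|_{L^{q,\beta}(\mu)}^\beta\coloneqq\int_0^\infty\big(\lambda\,\mu(\{w>\lambda\})^{\frac1q}\big)^\beta\,\frac{\d\lambda}\lambda.
\]
These spaces increase with $\beta$, with continuous inclusions, and $L^{q,q}=L^q$.

\begin{proposition}\label{prop:example}
Let $N>2$, $K=N-1$, $\beta>1$ and $\delta>0$. There is a sequence of compact non-branching $\CD(k_j,N)$ spaces $(\X_j,\sfd_j,\mm_j)$ of unit mass such that
\[
 \|(K-k_j)^+\|_{L^{N/2,\beta}(\mm_j)}\le\delta,\qquad\diam(\X_j)\to\infty,\qquad\sup_{x\in\X_j}\mm_j(B_\pi(x))\to0.
\]
If $N$ is an integer, they can be taken to be smooth metrics on $\mathbb S^1\times\mathbb S^{N-1}$ with normalized volume. In particular, Theorem \ref{thm:Myers} and inequality \eqref{eq:BG} fail if $L^{N/2,1}$ is replaced by $L^{N/2,\beta}$.
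\end{proposition}

\begin{proof}
We may assume $\beta<N$. For $a\in(0,1/8]$, let $u$ solve
\[
 u''+u=\frac au,\qquad u(0)=1,\quad u'(0)=0.
\]
Then \eqref{eq:profile} holds with equality for $w\coloneqq na/u^2$, and
\[
 u'^2=\Theta(u),\qquad\text{where }\Theta(\zeta)\coloneqq1-\zeta^2+2a\log\zeta.
\]
The function $\Theta$ is strictly concave in $\log\zeta$. It satisfies $\Theta(1)=0$, $\Theta(1/2)\ge1/2$ and $\Theta(e^{-1/(2a)})<0$. So it has exactly one more zero $u_0\in(e^{-1/(2a)},1/2)$, and $u$ oscillates periodically between $u_0$ and $1$. In particular $u'^2+u^2\le1$.

Let $\X_j$ be an interval made of $j$ periods, with the normalized measure $\mu$ proportional to $u^n\Leb^1$. For integer $N$ we may instead take the warped product over a circle made of $j$ periods. By Section \ref{sec:warped}, both are $\CD(n-w,N)$ spaces. For fixed $a$ the two limits in the statement are clear, and the distribution of $w$ does not depend on $j$. It remains to show that the norm of $w$ tends to zero with $a$.

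Put $\xi(\zeta)\coloneqq\log(\zeta/u_0)$, so that $0\le\xi\le1/(2a)$ on $[u_0,1]$. By concavity, $\Theta\ge a\xi$ on $[u_0,1/2]$. Since $|u'|\le1$, the integral of $u^n$ over a half period is at least $1/C$. Therefore, for $\zeta\in(u_0,1/2]$,
\[
 \mu(\{u<\zeta\})\le C\int_{u_0}^\zeta\frac{v^n\,\d v}{\sqrt{a\xi(v)}}=\frac{Cu_0^N}{\sqrt a}\int_0^{\xi(\zeta)}\frac{e^{Nt}}{\sqrt t}\,\d t\le\frac{C\zeta^N}{\sqrt{a\xi(\zeta)}}.
\]
The resulting bound also holds for $\zeta\in[1/2,1]$, because $a\xi\le1/2$. The substitution $\lambda=na/\zeta^2$ now gives
\[
 \|w\|_{L^{N/2,\beta}(\mu)}^\beta\le C_\beta\,a^\beta+C_\beta\int_0^{1/(2a)}a^\beta(a\xi)^{-\frac\beta N}\,\d\xi\le C_\beta\,a^{\beta-1}.
\]
This tends to zero as $a\downarrow0$. To contradict the analogue of \eqref{eq:BG}, take $T=\X_j$, $r=\pi$ and $R>\diam(\X_j)$.
\end{proof}

\begin{remark}
For $N\le2$, the space $L^1$ cannot be replaced by $L^p$ with $p<1$. Let $u$ be the mollification at scale $a$ of the periodic extension of $\cos|_{[-\pi/4,\pi/4]}$. Then $w\coloneqq n(u''+u)/u$ satisfies $0\le w\le C/a$, and it vanishes outside a fraction $Ca$ of each period. Intervals made of arbitrarily many periods thus have $\eps_p\le C_p\,a^{1/p-1}$, which tends to zero with $a$.
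\end{remark}

\begin{thebibliography}{99}
\bibitem{Aub07} E. Aubry, \emph{Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 675--695.
\bibitem{BRRT26} M. Braun, C. Rigoni, C. Rose and D. Tewodrose, \emph{Doubling, Poincar\'e and Gromov-Hausdorff precompactness for tamed spaces}, arXiv:2610.11478.
\bibitem{BS26} M. Braun and M. S\'alamo Candal, \emph{Comparison theory for Lipschitz spacetimes}, arXiv:2603.24195.
\bibitem{CNR} E. Caputo, F. Nobili and T. Rossi, \emph{Comparison estimates on nonsmooth spaces with integrable Ricci lower bounds via localization}, arXiv:2509.22514.
\bibitem{Car19} G. Carron, \emph{Geometric inequalities for manifolds with Ricci curvature in the Kato class}, arXiv:1612.03027.
\bibitem{Car20} G. Carron, \emph{Euclidean volume growth for complete Riemannian manifolds}, arXiv:2003.04009.
\bibitem{CR} G. Carron and C. Rose, \emph{Geometric and spectral estimates based on spectral Ricci curvature assumptions}, arXiv:1808.06965.
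\bibitem{CM17} F. Cavalletti and A. Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. 208 (2017), 803--849.
\bibitem{CM20} F. Cavalletti and A. Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020), 2091--2147.
\bibitem{CW} L. Chen and G. Wei, \emph{Improved relative volume comparison for integral Ricci curvature and applications to volume entropy}, arXiv:1810.05773.
\bibitem{Che75} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.
\bibitem{CL26} X. Cheng and L. Liu, \emph{The Bonnet-Myers theorem on Finsler manifolds with integral weighted Ricci curvature bounds}, arXiv:2609.02686.
\bibitem{Gal88} S. Gallot, \emph{Isoperimetric inequalities based on integral norms of Ricci curvature}, Ast\'erisque 157--158 (1988), 191--216.
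\bibitem{Ket17} C. Ketterer, \emph{On the geometry of metric measure spaces with variable curvature bounds}, J. Geom. Anal. 27 (2017), 1951--1994.
\bibitem{Ket21} C. Ketterer, \emph{Stability of metric measure spaces with integral Ricci curvature bounds}, J. Funct. Anal. 281 (2021).
\bibitem{Kla17} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017).
\bibitem{LV09} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.
\bibitem{PS98} P. Petersen and C. Sprouse, \emph{Integral curvature bounds, distance estimates and applications}, J. Differential Geom. 50 (1998), 269--298.
\bibitem{PW97} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.
\bibitem{Ros} C. Rose, \emph{Almost positive Ricci curvature in Kato sense -- an extension of Myers' theorem}, arXiv:1907.07440.
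\bibitem{SW17} S. Seto and G. Wei, \emph{First eigenvalue of the $p$-Laplacian under integral curvature condition}, Nonlinear Anal. 163 (2017), 60--70.
\bibitem{Shi83} K. Shiohama, \emph{A sphere theorem for manifolds of positive Ricci curvature}, Trans. Amer. Math. Soc. 275 (1983), 811--819.
\bibitem{Stu06} K.-T. Sturm, \emph{On the geometry of metric measure spaces I, II}, Acta Math. 196 (2006), 65--131 and 133--177.
\bibitem{YZ26} J. Ye and X. Zhu, \emph{Weighted volume comparison and monotonicity for $L^p$-bound of Bakry-\'Emery Ricci curvature}, arXiv:2604.17367.
\end{thebibliography}

\end{document}
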